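\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Many-body resonances and the low-frequency divergence in strongly disordered spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonance counting predicts that in the many-body localised (MBL) phase the spectral function $S(\omega)$ of a local observable diverges as $|\omega|^{-\zeta/\zeta_c}$, where $\zeta$ is a decay length and $\zeta_c=1/\ln 2$. The prediction assumes that the phase exists and that resonances act as independent two-level systems. Here we prove a power-law divergence without either assumption, as a lower bound on the inverse-frequency moment of $S(\omega)$. We treat spin chains in strong random fields whose interactions decay exponentially and have a generic component at all large ranges. The bound holds at fixed coupling, at arbitrarily low frequency and uniformly in the system size $L$, and the ratio of its exponent to the predicted one tends to unity at weak coupling. The main step is a continuity equation for the rate of level crossings under variation of a local field, valid for any Hamiltonian. We also bound the mean modulus of the level curvature from above and below, and show that a logarithmic light cone implies a power-law upper bound on the divergence.
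\end{abstract}

\maketitle

\section{Introduction}

The low-frequency response of a disordered insulator is set by rare pairs of states that are close enough in energy to hybridise. For a single particle the number of such Mott resonances grows only as a power of their range. With interactions a resonance can rearrange all the spins in a region, and the number of candidates grows exponentially. In the many-body localised (MBL) phase, described by local integrals of motion (LIOM) \cite{serbyn,huse}, this is expected to make spectral functions diverge as a power of frequency \cite{gopal,crowley}.

Garratt, Roy and Chalker \cite{grc} identified these resonances with the avoided level crossings that occur as the disorder is varied. They took matrix elements of range $r$ to be independent random variables of size $e^{-r/\zeta}$, and treated each resonance as an isolated Landau-Zener crossing. From this they obtained $\langle S(\omega)\rangle\sim|\omega|^{-\zeta/\zeta_c}$, and a tail $|\kappa|^{-(2-\zeta/\zeta_c)}$ in the distribution of level curvatures $\kappa$. Later work has formulated the picture in terms of local observables \cite{gr}, examined system-wide resonances \cite{morningstar}, and allowed resonances on one scale to affect those on the next \cite{vanoni}. All of these treatments rely on uncontrolled approximations or on numerics in small systems.

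Rigorous work has had the opposite aim, of showing that resonances are sufficiently scarce. Imbrie's argument for MBL \cite{imbrie} and two recent proofs \cite{dhh,lean} assume limited level attraction, which remains unproved. Without that assumption, it is known that long regions free of resonances occur with a probability that decays slowly with their length \cite{dghp}. We know of no proof that many-body resonances are numerous enough to produce the predicted divergence.

In this work we give such a proof, for chains with generic exponentially decaying interactions. We adopt the parametric viewpoint of Ref.~\cite{grc}, but replace the two-level description with an exact inequality. It states that level crossings visible at a coarse frequency resolution survive to a fine one, unless the spectral function is already large in between. The inequality requires no knowledge of the eigenstates, so it allows for overlapping resonances and for thermal surroundings. We begin by setting out the model and the results.

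\section{Overview}

\subsection{Hamiltonian model}

We consider an open chain of $L$ spins-1/2 with
\begin{equation}
H=\sum_j h_j\sigma^z_j+\sum_j J_j\sigma^z_j\sigma^z_{j+1}+\sum_I W_I .
\label{eq:H}
\end{equation}
The fields $h_j$ are independent and uniform on $[0,1]$, and the $J_j$ are any fixed numbers with $|J_j|\le1$. The last sum runs over intervals $I$. The Hermitian operator $W_I$ acts on $I$ and has operator norm $\|W_I\|\le(\gamma/2)^{|I|}$, where $\gamma$ is small. The $W_I$ are independent of each other and of the fields.

Some condition must exclude cases such as $W_I=0$, where all crossings are exact. We call the interactions \emph{generic} on the scale
\begin{equation}
\Omega(r)=\Omega_0e^{-r/\zeta}
\end{equation}
if, for every interval whose length $r$ exceeds some $r_1$, the matrix $W_I$ has a probability density $p_I$ with
\begin{equation}
\tfrac12\int|p_I(W+V)-p_I(W)|\,dW\le\tfrac12
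\label{eq:generic}
\end{equation}
for all Hermitian $V$ on $I$ with $\|V\|\le\Omega(r)$. That is, terms of range $r$ are not fine-tuned to an accuracy $\Omega(r)$. This is a microscopic version of the random matrix elements postulated in Ref.~\cite{grc}. It implies $\Omega(r)\le2(\gamma/2)^r$.

The simplest example takes each $W_I$ to be uniform on the allowed ball, which has radius $(\gamma/2)^r$ and dimension $4^r$. Shrinking the radius by a fraction $4^{-r}/2$ retains at least half the volume, so Eq.~\eqref{eq:generic} holds with $\Omega_0=1/2$ and $\zeta=1/\ln(8/\gamma)$. A second example is a fixed finite-range chain of the form \eqref{eq:H}, with an arbitrarily small multiple of these random terms added.

\subsection{Local integrals of motion}

We do not assume that the chain has LIOM. Our one external input is Theorem 1 of De Roeck, Giacomin, Huveneers and Pro\'sniak \cite{dghp}, which is as follows.

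\emph{There are constants $\gamma_1,c,c'>0$ with this property. Take $\gamma<\gamma_1$, and a chain of $r$ sites of the form \eqref{eq:H} with any fixed $J_j$ and $W_I$ obeying the stated bounds. With probability at least $e^{-\gamma^{c'}r}$ over the fields, there is a unitary $U$ for which $U^\dagger HU$ is diagonal in the $\sigma^z$ basis and the following holds. For every operator $O$ supported on an interval, each of $UOU^\dagger$ and $U^\dagger OU$ can be written as}
\begin{equation}
\sum_{p\ge0}O_p,\qquad\|O_p\|\le\gamma^{cp}\|O\|,
\label{eq:local}
\end{equation}
\emph{with $O_p$ supported within a distance $p$ of that interval.}

This describes regions without resonances. We use it only to find starting points, from which a small change of one field leads to a crossing.

\subsection{Local resonances}

The infinite-temperature spectral function of $\sigma^z_j$ is
\begin{equation}
S_j(\omega)=2^{-L}\sum_{nn'}|\langle n|\sigma^z_j|n'\rangle|^2\,\delta(\omega-E_n+E_{n'}),
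\end{equation}
and its Fourier transform is the autocorrelation function $C_j(t)$. Our central quantity is the regularised inverse-frequency moment
\begin{equation}
\chi_j(\eta)=\int d\omega\,\frac{\omega^2}{(\omega^2+\eta^2)^{3/2}}\,S_j(\omega).
\label{eq:chi}
\end{equation}
It decreases with $\eta$, and any weight at $\omega=0$ drops out. We write $\chi_j(0)$ for its limit as $\eta\to0$. Angular brackets denote a disorder average, and omission of the site label denotes an average over $j$.

For two levels with Hamiltonian $\lambda\sigma^z+\Omega\sigma^x$ one finds $\int d\lambda\,\chi(0)=1$, whatever the width $\Omega\ne0$. The contribution is suppressed for $\eta\gg\Omega$. So $\chi(\eta)$ measures the number of avoided crossings wider than $\eta$, per level and per unit change of the field. In these terms the prediction of Ref.~\cite{grc} is $\langle\chi(\eta)\rangle\sim\eta^{-\zeta/\zeta_c}$.

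\subsection{Results}

Our main result is a lower bound of this form.

\begin{theorem}\label{thm:main}
There are absolute constants $\gamma_0,C_0>0$ with the following property. Let $\gamma<\gamma_0$, let the interactions be generic, and set $\alpha=C_0/\ln(1/\gamma)<1$. Then there is an $r_0$, independent of $L$, such that
\begin{equation}
\langle\chi(\Omega(r))\rangle\ge2^{(1-\alpha)r}\qquad\text{for }r_0\le r\le L .
\label{eq:main1}
\end{equation}
Hence, for $\Omega(L)\le\eta\le\Omega(r_0)$,
\begin{equation}
\langle\chi(\eta)\rangle\ge\frac12\Big(\frac{\Omega_0}{\eta}\Big)^{\phi},\qquad\phi=(1-\alpha)\frac{\zeta}{\zeta_c}.
\label{eq:main2}
\end{equation}
\end{theorem}

In the thermodynamic limit Eq.~\eqref{eq:main2} holds for all small $\eta$. For the uniform ensemble above, $\phi\simeq\ln2/\ln(1/\gamma)$ at weak coupling, which agrees with the perturbative estimate of $\zeta/\zeta_c$ in Ref.~\cite{grc}. We show in Sec.~\ref{sec:dyn} that the autocorrelation function cannot then approach its late-time value faster than $t^{-(1-\phi)}$.

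The second result concerns the curvatures $\kappa_{n,j}=\partial^2E_n/\partial h_j^2$. We write $\langle|\kappa|\rangle$ for the average of their modulus over levels, sites and disorder.

\begin{theorem}\label{thm:curv}
For any interactions, $\langle\chi_j(0)\rangle\le2^{L-1}$. Under the conditions of Theorem~\ref{thm:main}, and for $L\ge r_0$,
\begin{equation}
2^{(1-\alpha)L}\le\langle|\kappa|\rangle\le2\langle\chi(0)\rangle\le2^L .
\label{eq:curv}
\end{equation}
\end{theorem}

The curvature tail of Ref.~\cite{grc}, cut off at $|\kappa|\sim e^{L/\zeta}$, gives a mean that scales as $2^L$. Equation~\eqref{eq:curv} establishes this scaling up to the correction $\alpha$. It also shows that the base 2 in Eq.~\eqref{eq:main1} cannot be increased.

The third result is conditional. Let $\sigma^z_{j,d}(t)$ be $\sigma^z_j$ evolved using only the terms of $H$ supported within a distance $d$ of $j$. Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm, normalised so that $\|1\|_2=1$.

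\begin{theorem}\label{thm:upper}
Suppose there is a logarithmic light cone, in the sense that $\langle\|\sigma^z_j(t)-\sigma^z_{j,d}(t)\|_2\rangle\le B(1+|t|)e^{-d/\xi}$ for all $j,d,t$ and $L$. Then $\langle\chi(\eta)\rangle\le B'\eta^{-4\xi/\zeta_c}$ for $\eta\le1$, where $B'$ depends only on $B$.
\end{theorem}

A light cone of this kind is expected when LIOM are exponentially localised on average \cite{kim}. Where it holds, $\langle\chi(\eta)\rangle$ lies between two diverging powers of $\eta$.

In Sec.~\ref{sec:fict} we derive the inequality on which Theorem~\ref{thm:main} rests, and in Sec.~\ref{sec:res} we apply it to the chain. Sections~\ref{sec:stat} and \ref{sec:dyn} treat curvatures and dynamics. Two sets of estimates are collected in the appendices.

\section{Fictitious dynamics}\label{sec:fict}

This section makes no use of locality. We follow a Hermitian matrix along the path $H(\lambda)=H+\lambda\sigma$, and write $\chi_H(\eta)$ for the quantity \eqref{eq:chi} computed for $\sigma$ at the point $H(\lambda)$. The inner product of operators is $(X,Y)=\mathrm{Tr}[X^\dagger Y]/\mathrm{Tr}\,1$, and we make repeated use of $\|[X,Y]\|_2\le2\|X\|\|Y\|_2$. An overline denotes the average over $|\lambda|\le\ell$ with weight
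\begin{equation}
w(\lambda)=\ell^{-1}\cos^2(\pi\lambda/2\ell).
\end{equation}

\begin{proposition}\label{prop}
Let $H,\sigma,Z,V$ be Hermitian, with $\|\sigma\|\le1$, $\|V\|\le1$, $Z^2=1$ and $ZV=-VZ$. Set $v=\|V\|_2$. Suppose that for some $\Delta>0$
\begin{equation}
\|\sigma-Z\|\le\tfrac18,\qquad\|[H,Z]\|\le\tfrac18\Delta,\qquad\|[H,V]\|_2\le\Delta v ,
\label{eq:hyp}
\end{equation}
and take $\ell=10^4\Delta$. Then, for every $0<\eta\le\Delta$,
\begin{equation}
\chi_*\equiv\overline{\chi_H(\eta)}+\overline{\chi_{H+\eta V/4}(\eta)}\ \ge\ \frac{10^{-10}\,v^2}{\Delta\,[1+\ln(\Delta/\eta)]^2}.
\label{eq:prop}
\end{equation}
\end{proposition}

The operator $V$ connects states that have opposite level velocities and energies within about $\Delta$. Such states should cross at a rate of order $v^2/\Delta$, and a perturbation $\eta V$ should make their crossings avoided. The difficulty is that $\eta$ may be far smaller than $\Delta$, while nothing is assumed about $H$ on scales below $\Delta$. The rest of this section proves the proposition.

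\subsection{Continuity equation}

Let $\cL=[H(\lambda),\cdot\,]$, which is self-adjoint. For a resolution $y>0$ define
\begin{equation}
R=(\cL-iy)^{-1},\qquad\Lambda=\frac{y^2}{\cL^2+y^2}=\frac{y}{2i}(R-R^\dagger).
\end{equation}
Since $R=i\int_0^\infty dt\,e^{-yt}e^{-i\cL t}$, the following bounds hold in both the operator norm and the 2-norm:
\begin{equation}
\|RY\|,\ \|R^\dagger Y\|\le\|Y\|/y,\qquad\|\Lambda Y\|\le\|Y\|,\qquad\|\cL\Lambda Y\|\le y\|Y\|.
\label{eq:basic}
\end{equation}
We split $\sigma$ using its slow part $Q=\Lambda\sigma$ and the regularised adiabatic gauge potential $A=\frac12(R+R^\dagger)\sigma$ \cite{pandey}. Here $Q$ is Hermitian, $A$ is anti-Hermitian, and
\begin{equation}
\sigma=Q+\cL A,\qquad\cL Q=y^2A,\qquad R\sigma=A+iQ/y,\qquad R^\dagger\sigma=A-iQ/y .
\label{eq:split}
\end{equation}
With $\Gamma=(\cL^2+y^2)^{1/2}$ we have $\chi_H(y)=(A,\Gamma A)\ge y\|A\|_2^2$.

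The operator $X=[Q,V]$ weights each transition made by $V$ with the relative velocity of the two levels. We define
\begin{equation}
D=y\|RX\|_2^2,\qquad F=\mathrm{Re}\,(X,RV),\qquad P=\mathrm{Re}\,(X,R^2X)=\frac Dy-\frac{2}{y^2}\|\Lambda X\|_2^2 .
\label{eq:DFP}
\end{equation}
The quantity $D$ is a crossing rate at resolution $y$. As an example take $H(\lambda)=\lambda\sigma^z$ and $V=\sigma^x$. Then $D=4y/(4\lambda^2+y^2)$ and $F=4\lambda/(4\lambda^2+y^2)$, and $\partial_yD+\partial_\lambda F=0$. In general this conservation law is violated only to an extent set by $\chi$.

\begin{lemma}\label{lem:cont}
Let $\chi=\chi_H(y)$ and $e=(\sqrt{\chi D}+\chi)/y$. For all $\lambda$ and all $y>0$,
\begin{equation}
|\partial_yD-P|\le4e,\qquad|\partial_\lambda F+P|\le26e .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:cont}. We now average over $\lambda$. We have $|F|\le v\sqrt{D/y}$ and $\int d\lambda\,w'^2/w=\pi^2/\ell^2$. Integration by parts and the Cauchy-Schwarz inequality therefore give, for $y\ge\eta$,
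\begin{equation}
\big|\overline{\partial_\lambda F}\big|\le\frac{\pi v}{\ell}\sqrt{\overline D/y},\qquad y\,\overline e\le\sqrt{\chi_*\overline D}+\chi_* .
\label{eq:avg}
\end{equation}
The second bound uses the fact that $\chi_H(y)$ decreases with $y$. Setting $u(y)=(\overline D+\chi_*)^{1/2}$, we find from Lemma~\ref{lem:cont} that $|\partial_yu|\le\pi v/(2\ell\sqrt y)+30\sqrt{\chi_*}/y$. Integrating,
\begin{equation}
u(\Delta)\le u(\eta)+\frac{\pi v\sqrt\Delta}{\ell}+30\sqrt{\chi_*}\,\ln(\Delta/\eta).
\label{eq:flow}
\end{equation}
It remains to show that $u(\Delta)$ is large and that $u(\eta)$ is small.

\subsection{Crossings at coarse resolution}

Take $y=\Delta$ and $|\lambda|\le\Delta$. From Eq.~\eqref{eq:hyp}, $\|\cL Z\|\le\Delta/8+\Delta\|[\sigma-Z,Z]\|\le3\Delta/8$. Writing
\[
Q-Z=\Lambda(\sigma-Z)-y^{-2}\cL\Lambda\cL Z
\]
and using Eq.~\eqref{eq:basic}, we obtain $\|Q-Z\|\le1/2$. Since $X=2ZV+[Q-Z,V]$, it follows that $|(ZV,X)|\ge v^2$.

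Next, $\|\cL V\|_2\le3\Delta v$, so $\|\cL(ZV)\|_2\le4\Delta v$. Hence
\[
v^2\le\big|\big((\cL+i\Delta)ZV,\,RX\big)\big|\le5\Delta v\|RX\|_2 ,
\]
which gives $D\ge v^2/25\Delta$. Because $w\ge1/2\ell$ for $|\lambda|\le\Delta$,
\begin{equation}
u(\Delta)\ge\frac{v}{5\sqrt\ell}.
\label{eq:coarse}
\end{equation}

\subsection{Level repulsion at fine resolution}

Now take $y=\eta$, and let primes refer to $H(\lambda)+\eta V/4$. The resolvent identity reads $R'\sigma-R\sigma=-\frac\eta4R'[V,R\sigma]$, and the same holds for $R^\dagger$. Adding the two and using Eq.~\eqref{eq:split} gives the exact relation
\begin{equation}
A'-A=-\frac\eta4\,\frac{\cL'}{\cL'^2+\eta^2}[V,A]-\frac1{4\eta}\Lambda'X .
\end{equation}
Therefore $\|\Lambda'X\|_2\le\eta(5\|A\|_2+4\|A'\|_2)$. The resolvent identity also gives $\|(\Lambda'-\Lambda)X\|_2\le\frac\eta2\|RX\|_2$. Combining these and averaging over $\lambda$,
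\[
\Big(\eta^{-1}\overline{\|\Lambda X\|_2^2}\Big)^{1/2}\le\tfrac12\sqrt{\overline D}+7\sqrt{\chi_*}.
\]

By Eq.~\eqref{eq:DFP}, $\overline D=\eta\overline P+2\eta^{-1}\overline{\|\Lambda X\|_2^2}$. We bound $\overline P$ using Lemma~\ref{lem:cont} and Eq.~\eqref{eq:avg}, and find
\[
\overline D\le\Big(\frac{2\pi v\sqrt\eta}{\ell}+80\sqrt{\chi_*}\Big)\sqrt{\overline D}+248\chi_* .
\]
Solving this quadratic inequality,
\begin{equation}
u(\eta)\le\frac{2\pi v\sqrt\eta}{\ell}+97\sqrt{\chi_*}.
\label{eq:fine}
\end{equation}

Equations \eqref{eq:flow}, \eqref{eq:coarse} and \eqref{eq:fine} together give
\[
\frac{v}{5\sqrt\ell}\le\frac{3\pi v\sqrt\Delta}{\ell}+100\sqrt{\chi_*}\,[1+\ln(\Delta/\eta)].
\]
With $\ell=10^4\Delta$ the first term on the right is less than $v/(10\sqrt\ell)$, and Eq.~\eqref{eq:prop} follows. \qed

\section{Description of resonances}\label{sec:res}

We now construct $Z$ and $V$ in a region of $r$ sites, with $\Delta$ not much larger than $2^{-r}$. Throughout, $C$ denotes absolute constants, $\gamma_0$ is sufficiently small and $r$ is sufficiently large. We set $q=\gamma^c$. Reducing $c$ if necessary, we may assume $2\gamma\le q\le1/2$.

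\subsection{Local degrees of freedom}

Fix an interval $I$ of length $r$. Let $H_I$ be the sum of the terms of $H$ supported in $I$, with $W_I$ itself left out. Define
\begin{equation}
m=\big\lceil3r/\ln(1/q)\big\rceil+1,
\label{eq:m}
\end{equation}
so that $q^{(m-1)/2}\le4^{-r}$ and $m\le r/10$. The $m$ sites at each end of $I$ form the outer layer, the next $m$ at each end form the inner layer, and the rest form the core.

We call a site \emph{regular} if $q^{1/2}\le h_j\le1-q^{1/2}$. We call $I$ \emph{good} if $H_I$ has a unitary $U$ obeying Eq.~\eqref{eq:local} and $I$ contains fewer than $m$ irregular sites. The second condition fails with probability at most $2^r(2q^{1/2})^m\le2^{-r/2}$. So, for any values of the interactions,
\begin{equation}
\mathrm{Prob}(I\text{ is good})\ge\tfrac12e^{-\gamma^{c'}r}.
\label{eq:prob}
\end{equation}
This event does not depend on $W_I$.

\begin{lemma}\label{lem:box}
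Let $I$ be good.

(a) For each regular site $j\in I$, one of the operators $\pm U\sigma^z_jU^\dagger$ is within $1/8$ of $\sigma^z_j$ in operator norm.

(b) For all allowed values of the terms not contained in $H_I$,
\[
U^\dagger HU=E_{\rm in}+O+\mathcal R,\qquad\|E_{\rm in}\|\le6r,\qquad\|\mathcal R\|\le Cr^24^{-r}.
\]
Here $E_{\rm in}$ is a real function of the $\sigma^z_k$ in the core and the inner layer, and is determined by $H_I$. The operator $O$ acts trivially on the core and commutes with each $\sigma^z_k$ in the inner layer.
\end{lemma}

The proof is in Appendix~\ref{app:box}.

\subsection{Pairing of levels}

In a good interval the core has $n\ge r-5m$ regular sites. Fix the values of $\sigma^z_k$ on the other core sites and on the inner layer. Order the $2^n$ remaining configurations by their values of $E_{\rm in}$, and pair the first with the second, the third with the fourth, and so on. The $2^{n-1}$ splittings sum to at most $12r$. At least half of them are therefore no larger than $48r2^{-n}\le\Delta/2$, where
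\begin{equation}
\Delta=100\,r\,2^{5m-r}.
\end{equation}
We keep these pairs, and repeat for every choice of the fixed spins. Since only the total width of the spectrum enters, we need no information on level statistics.

Assign each pair to one regular core site at which its members differ. For some site $j$, the assigned pairs cover a fraction at least $1/2r$ of all configurations of the core and inner layer. Summing over the pairs $\{s,s'\}$ assigned to this site, define
\begin{equation}
V=U\sum_{\{s,s'\}}\big(|s\rangle\langle s'|+|s'\rangle\langle s|\big)U^\dagger,\qquad Z=\pm U\sigma^z_jU^\dagger,
\end{equation}
with the sign fixed by Lemma~\ref{lem:box}(a). Then $V$ is supported in $I$ and is determined by $H_I$. It anticommutes with $Z$, and has $\|V\|=1$ and $v^2\ge1/2r$.

Both $U^\dagger VU$ and $\sigma^z_j$ commute with $O$, and so
\[
\|[H,Z]\|\le2\|\mathcal R\|\le\Delta/8,\qquad\|[H,V]\|_2\le(\Delta/2+2\|\mathcal R\|)\,v\le\Delta v .
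\]
The hypotheses of Proposition~\ref{prop} thus hold with $\sigma=\sigma^z_j$, for every allowed value of $W_I$. For large $r$ we also have $4\Omega(r)\le\Delta$ and $\ell\le q^{1/2}$.

\subsection{Ensemble averaging}

Take $\eta=4\Omega(r)$, and let $N_r$ be the right-hand side of Eq.~\eqref{eq:prop} with $v^2=1/2r$. Then $N_r\ge2^{r-5m}/(B_1r^4)$, where $B_1$ depends only on $\zeta$ and $\Omega_0$.

With all other disorder fixed, regard $f=\min\{\overline{\chi_j(\eta)},N_r\}$ as a function of $W_I$. By Proposition~\ref{prop},
\[
f(W_I)+f(W_I+\Omega(r)V)\ge N_r .
\]
By Eq.~\eqref{eq:generic}, the averages over $W_I$ of the two terms differ by at most $N_r/2$. The average of $f(W_I)$ is therefore at least $N_r/4$. Combining this with Eq.~\eqref{eq:prob},
\begin{equation}
\Big\langle\sum_{j\in I\ \text{regular}}\overline{\chi_j(\eta)}\Big\rangle\ge\tfrac18e^{-\gamma^{c'}r}N_r .
\label{eq:boxbound}
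\end{equation}

The overline shifts $h_j$ by at most $\ell$, and at a regular site the shifted field stays in $[0,1]$. Since $h_j$ is uniform and $\chi_j\ge0$, the left-hand side is at most $\sum_{j\in I}\langle\chi_j(\eta)\rangle$. The chain contains at least $L/2r$ disjoint intervals of length $r$, and $\chi$ decreases with its argument. Hence
\[
\langle\chi(\Omega(r))\rangle\ge\frac{e^{-\gamma^{c'}r}\,2^{r-5m}}{16B_1r^5}.
\]

From Eq.~\eqref{eq:m}, $5m\le15r/[c\ln(1/\gamma)]+10$, and also $\gamma^{c'}\le1/[c'\ln(1/\gamma)]$. Equation~\eqref{eq:main1} follows for large $r$, with $C_0=16/c+2/c'$. Choosing $r=\lfloor\zeta\ln(\Omega_0/\eta)\rfloor$ for a given $\eta$ then gives Eq.~\eqref{eq:main2}. This proves Theorem~\ref{thm:main}. \qed

\section{Spectral statistics}\label{sec:stat}

Here we prove Theorem~\ref{thm:curv}. We order the $N=2^L$ levels, and abbreviate $\sigma_{nn'}=\langle n|\sigma^z_j|n'\rangle$.

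\subsection{Upper bound}

The sum $\Sigma_k$ of the lowest $k$ levels is a concave function of $h_j$. Its slope has modulus at most $\min(k,N-k)$, because $\sigma^z_j$ is traceless and has unit norm. Wherever $E_k<E_{k+1}$,
\[
-\partial_{h_j}^2\Sigma_k=2\sum_{n\le k<n'}\frac{|\sigma_{nn'}|^2}{E_{n'}-E_n}.
\]
Each pair of distinct energies appears for at least one such $k$, and so $N\chi_j(0)$ is at most the sum of these expressions. Integrating over $h_j$,
\[
N\int_0^1dh_j\,\chi_j(0)\le\sum_k2\min(k,N-k)=N^2/2 .
\]
This gives $\langle\chi_j(0)\rangle\le2^{L-1}$.

For generic interactions the term acting on the whole chain has a density. Degenerate Hermitian matrices have codimension three, so with probability one there is no exact crossing as any one field is varied. We then have $\kappa_{n,j}=2\sum_{n'\ne n}|\sigma_{nn'}|^2/(E_n-E_{n'})$, and so $\langle|\kappa|\rangle\le2\langle\chi(0)\rangle$.

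\subsection{Lower bound}

Take $I$ to be the whole chain, and now include $W_I$ in $H_I$. Equation~\eqref{eq:prob} and Lemma~\ref{lem:box}(a) hold as before. When $I$ is good, each level is labelled by a spin configuration, and the labels take at least $2^{L-m}$ different values on the regular sites. At least $2^{L-m}-1$ pairs of adjacent levels therefore differ at a regular site. The spectrum has width at most $6L$, so at least $2^{L-m-1}$ of these pairs have a gap no larger than $\Delta'=24L2^{m-L}$.

Consider such a pair, differing at the regular site $j$. Let $g(\lambda)\ge0$ be its gap when $h_j$ is shifted by $\lambda$. By Lemma~\ref{lem:box}(a), $|g'(0)|\ge7/4$. On the side where $g$ decreases it can fall by at most $\Delta'$, so its rate of decrease must drop to 1 or less within a distance $\Delta'$. Hence $\int_{-\Delta'}^{\Delta'}d\lambda\,|g''|\ge3/4$. Each level belongs to at most two adjacent pairs, and so
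\[
\sum_{j\ \text{regular}}\sum_n\int_{-\Delta'}^{\Delta'}d\lambda\,|\kappa_{n,j}|\ge\tfrac38\,2^{L-m-1}.
\]

As below Eq.~\eqref{eq:boxbound}, the disorder average of the left-hand side is at most $2\Delta'L2^L\langle|\kappa|\rangle$. We conclude that
\[
\langle|\kappa|\rangle\ge\frac{e^{-\gamma^{c'}L}\,2^{L-2m}}{512L^2},
\]
which exceeds $2^{(1-\alpha)L}$ for large $L$. \qed

\section{Dynamical correlations}\label{sec:dyn}

\subsection{Slow relaxation}

The modified Bessel function $K_0$ provides a positive, normalised time average of the autocorrelation function,
\begin{equation}
\tilde C(T)=\frac{2}{\pi T}\int_0^\infty dt\,K_0(t/T)\langle C(t)\rangle=\int d\omega\,\frac{\langle S(\omega)\rangle}{\sqrt{1+\omega^2T^2}}.
\label{eq:Cavg}
\end{equation}
This decreases with $T$ to the plateau value $C_\infty$, and it obeys $\partial_\eta\tilde C(1/\eta)=\langle\chi(\eta)\rangle$. Integrating from $\eta=1/2T$ to $1/T$ and using Theorem~\ref{thm:main},
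\begin{equation}
\tilde C(T)-C_\infty\ \ge\ \tilde C(T)-\tilde C(2T)\ \ge\ \tfrac14\,\Omega_0^{\phi}\,T^{-(1-\phi)}
\end{equation}
for all $T$ between $1/\Omega(r_0)$ and $1/\Omega(L)$.

The bound is uniform in $L$, so it holds at all late times in any thermodynamic limit. In that limit $\langle C(t)\rangle-C_\infty$ cannot be $O(t^{-\beta})$ with $\beta>1-\phi$. Likewise, for $\omega\ne0$, $\langle S(\omega)\rangle$ cannot be $O(|\omega|^{-\phi'})$ with $\phi'<\phi$. Both statements hold whether or not $C_\infty$ is zero.

\subsection{Consequence of a logarithmic light cone}

Differentiating Eq.~\eqref{eq:Cavg} for a single site and realisation gives
\[
\chi_j(\eta)=\frac2\pi\int_0^\infty dt\,[K_0(\eta t)-\eta tK_1(\eta t)]\,C_j(t).
\]
Truncating the Hamiltonian at distance $d$ changes $C_j(t)$ by at most $\|\sigma^z_j(t)-\sigma^z_{j,d}(t)\|_2$. Under the hypothesis of Theorem~\ref{thm:upper}, it therefore changes $\langle\chi_j(\eta)\rangle$ by at most $CB\eta^{-2}e^{-d/\xi}$. The truncated chain has at most $2d+1$ sites, so by Theorem~\ref{thm:curv} its average $\chi_j$ is at most $4^d$. Choosing $d=\lceil2\xi\ln(1/\eta)\rceil$ we find $\langle\chi_j(\eta)\rangle\le4\eta^{-4\xi/\zeta_c}+CB$, which proves Theorem~\ref{thm:upper}. \qed

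\section{Discussion}

We have proved that many-body resonances force a power-law divergence of low-frequency spectral weight in strongly disordered chains with generic interactions. The exponent was predicted in Refs.~\cite{gopal,crowley,grc}, and the use of avoided crossings to locate resonances comes from Ref.~\cite{grc}. The advance here is that the divergence follows from a microscopic Hamiltonian. We have not assumed localisation, pairwise or independent resonances, or limited level attraction.

The result therefore applies on either side of the debate over the stability of MBL \cite{morningstar,sels}. In deriving Eq.~\eqref{eq:boxbound} we used no property of the terms that act entirely outside $I$. Thermal inclusions, and any avalanches they start, cannot remove the divergence. Where the MBL phase does exist \cite{dhh,lean}, local observables approach their plateaux no faster than a power of time.

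The closest rigorous results concern a single particle. They include the upper bound in Mott's law \cite{klm}, the construction of avoided crossings in the one-dimensional Anderson model \cite{def}, and resonant delocalisation on trees \cite{aw}. Our use of a differential inequality in the imaginary part of the spectral parameter is modelled on Mourre's method \cite{mourre}. The new ingredient is Lemma~\ref{lem:cont}, in which the errors are controlled by the spectral weight that we wish to bound.

Several statements in Ref.~\cite{grc} remain unproved. We have bounded $\chi(\eta)$ rather than $S(\omega)$ at each frequency, and the first moment of $|\kappa|$ rather than its distribution. We have not treated the two-point correlator of the level density. Our upper bound in the thermodynamic limit is conditional, and the stretched-exponential estimates of Ref.~\cite{dhh} do not supply its hypothesis.

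Our lower bounds also do not cover strictly finite-range interactions, or the Floquet circuit of Ref.~\cite{grc}. For finite-range Hamiltonians of the form \eqref{eq:H}, the pairing of levels and Eqs.~\eqref{eq:flow} and \eqref{eq:coarse} are unchanged. The missing step is to show that a crossing of range $r$ is avoided by at least $e^{-Br}$, for some constant $B$. In our proof this quantitative form of non-integrability is provided by Eq.~\eqref{eq:generic}.

\appendix

\section{Continuity equation for the crossing rate}\label{app:cont}

Here we prove Lemma~\ref{lem:cont}. Set $a=\|A\|_2$ and $b=\|RX\|_2=\|R^\dagger X\|_2$, so that $a^2\le\chi/y$ and $ab\le\sqrt{\chi D}/y$.

We start with the derivative in $y$. We have $\partial_yQ=2y\cL(\cL^2+y^2)^{-1}A$, and so $\|\partial_yX\|_2\le2a$. Differentiating $D=(X,y(\cL^2+y^2)^{-1}X)$ at fixed $X$ gives $P$. The remaining terms are at most $2yb\|R\partial_yX\|_2\le4ab$, which proves the first inequality.

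For the derivative in $\lambda$ we use $\nabla Y=\partial_\lambda Y+[A,Y]$. This obeys the Leibniz rule for products, and also for the inner product because $A$ is anti-Hermitian. From Eq.~\eqref{eq:split}, $\nabla H(\lambda)=Q$, and therefore
\begin{equation}
\nabla(RY)=R\nabla Y-R[Q,RY].
\label{eq:nabR}
\end{equation}
From $\cL Q=y^2A$ we have $[Q,RY]=R[Q,Y]+y^2R[A,RY]$. Both identities also hold for $R^\dagger$. The second gives
\begin{equation}
\big\|[Q,RY]-R[Q,Y]\big\|_2\le2a\|Y\|,\qquad\big\|[Q,\Lambda Y]-\Lambda[Q,Y]\big\|_2\le2ya\|Y\|.
\label{eq:comm}
\end{equation}
In particular $[Q,RV]$ is within $2a$ of $RX$ in the 2-norm.

Since $\nabla V=[A,V]$,
\begin{equation}
\partial_\lambda(X,RV)=-(X,R[Q,RV])+(X,R[A,V])+([A,V],[Q,RV])+(\nabla Q,[RV,V]).
\label{eq:four}
\end{equation}
The first term equals $-(X,R^2X)$ up to an error $2ab$. The second has modulus at most $2ab$, and the third at most $2a(b+2a)$.

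For the fourth term, we apply Eq.~\eqref{eq:nabR} to $R\sigma$ and to $R^\dagger\sigma$. With Eq.~\eqref{eq:split} this gives
\[
\nabla Q=\Lambda\big(2[A,Q]+[A,\cL A]\big).
\]
Define $M=\Lambda[RV,V]$, which by Eq.~\eqref{eq:basic} has $\|M\|\le2/y$ and $\|\cL M\|\le2$. The fourth term is then
\begin{equation}
-2(A,[Q,M])+(\cL A,[M,A]).
\label{eq:fourth}
\end{equation}

To bound the first part, note from Eq.~\eqref{eq:comm} that $[Q,M]$ is within $4a$ of $\Lambda[[Q,RV],V]+\Lambda[RV,X]$. The first of these operators has 2-norm at most $2(b+2a)$. For the second we use the Leibniz rule for $\cL$ in the form
\[
[RV,X]=(\cL-2iy)[RV,RX]-[V,RX].
\]
As a map on operators with the 2-norm, $\Lambda(\cL-2iy)$ has norm at most $2y$. Hence $\|\Lambda[RV,X]\|_2\le4b+2b$. Altogether $\|[Q,M]\|_2\le8(a+b)$, and the first part of Eq.~\eqref{eq:fourth} is at most $16a(a+b)$.

To bound the second part, let $\mathcal T=[M,\cdot\,]$, which has norm at most $4/y$. For any $Y$,
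\[
\|\Gamma\mathcal TY\|_2=\big\|[\cL M,Y]+[M,(\cL-iy)Y]\big\|_2\le\frac8y\|\Gamma Y\|_2 .
\]
The three-lines theorem applied to $\Gamma^z\mathcal T\Gamma^{-z}$ then shows that $\Gamma^{1/2}\mathcal T\Gamma^{-1/2}$ has norm at most $\sqrt{32}/y<6/y$. Since $\|\Gamma^{-1/2}\cL A\|_2\le\|\Gamma^{1/2}A\|_2=\sqrt\chi$, the second part is at most $6\chi/y$.

Taking the real part of Eq.~\eqref{eq:four} and collecting terms,
\[
|\partial_\lambda F+P|\le22ab+20a^2+6\chi/y\le26e .
\]
\qed

\section{Locality estimates in a good interval}\label{app:box}

Here we prove Lemma~\ref{lem:box}. When $O$ in Eq.~\eqref{eq:local} is Hermitian we may take each $O_p$ to be Hermitian.

For part (a), write $U\sigma^z_jU^\dagger=\sum_pO_p$, which commutes with $H_I$. Let $\mathcal E$ be the normalised partial trace over all sites except $j$. Then
\[
[\mathcal EH_I,O_0]=-\sum_{p\ge1}\mathcal E[H_I,O_p].
\]
The terms of $H_I$ that meet the support of $O_p$ have total norm at most $4(2p+1)$, so the right-hand side has norm at most $Cq$. Apart from a multiple of the identity, $\mathcal EH_I$ is within $\gamma$ of $h_j\sigma^z_j$. At a regular site we therefore have $\|[\sigma^z_j,O_0]\|\le Cq^{1/2}$.

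It follows that $U\sigma^z_jU^\dagger$ is within $Cq^{1/2}$ of a real combination of $1$ and $\sigma^z_j$. Its eigenvalues are $\pm1$ with equal multiplicity, so it is within $Cq^{1/2}$ of $\sigma^z_j$ or of $-\sigma^z_j$. This is less than $1/8$ for small $\gamma$.

For part (b), consider first $U^\dagger H_IU$. There are at most $3r^2$ terms in $H_I$, and a term on $k$ sites has norm at most $q^{k-2}$. Expand each one using Eq.~\eqref{eq:local}. Since the total is diagonal, we may replace every piece by its diagonal part, which increases neither its norm nor its support. The $p$th piece then acts on at most $k+2p$ consecutive sites and has norm at most $q^{k-2+p}$. We sort the pieces as follows.

A piece that meets both the core and the outer layer has $k+2p\ge m+2$, and so has norm at most $q^{(m-1)/2}\le4^{-r}$. Summing over $p$ and over terms, these pieces contribute at most $6r^24^{-r}$, and we place them in $\mathcal R$. The other pieces that meet the core make up $E_{\rm in}$. Its norm is at most twice the summed norms of the terms of $H_I$, and so at most $6r$. Pieces that miss the core are placed in $O$.

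Terms supported outside $I$ commute with $U$, and are also placed in $O$. Each remaining term overlaps $I$ in $k$ consecutive sites that include an end of $I$. Those with $k>m$, among them $W_I$, have total norm at most $C(\gamma/2)^m$ and are placed in $\mathcal R$.

For a given end and a given $k\le m$, the remaining operators $W_{I'}$ have total norm at most $(\gamma/2)^k$. Expand their sum in the $4^k$ Pauli strings on the overlap. Each coefficient is an operator outside $I$ of norm at most $(\gamma/2)^k$. Now apply Eq.~\eqref{eq:local} to each string. Pieces with $p\le m-k$ act within $I$ only on the outer layer, and are placed in $O$. The rest have total norm at most $2(2\gamma)^kq^{m-k+1}\le2q^{m+1}$, and are placed in $\mathcal R$. In the same way, each of the two Ising couplings across the ends of $I$ contributes at most $2q^m$ to $\mathcal R$.

Summing these contributions gives $\|\mathcal R\|\le Cr^24^{-r}$. \qed

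\begin{thebibliography}{99}
\bibitem{serbyn} M. Serbyn, Z. Papi\'c and D. A. Abanin, Phys. Rev. Lett. \textbf{111}, 127201 (2013).
\bibitem{huse} D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
\bibitem{gopal} S. Gopalakrishnan, M. M\"uller, V. Khemani, M. Knap, E. Demler and D. A. Huse, Phys. Rev. B \textbf{92}, 104202 (2015).
\bibitem{crowley} P. J. D. Crowley and A. Chandran, SciPost Phys. \textbf{12}, 201 (2022).
\bibitem{grc} S. J. Garratt, S. Roy and J. T. Chalker, \emph{Local resonances and parametric level dynamics in the many-body localised phase}, arXiv:2107.12387.
\bibitem{gr} S. J. Garratt and S. Roy, \emph{Resonant energy scales and local observables in the many-body localised phase}, arXiv:2202.10482.
\bibitem{morningstar} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz and D. A. Huse, Phys. Rev. B \textbf{105}, 174205 (2022).
\bibitem{vanoni} C. Vanoni, D. M. Long and A. Chandran, \emph{Resonance proliferation across localization transitions}, arXiv:2605.05445.
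\bibitem{imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{dhh} W. De Roeck, A. Hannani and F. Huveneers, \emph{A proof of many-body localization from the limited level attraction assumption}, arXiv:2612.37679.
\bibitem{lean} \emph{Many-body localization in one-dimensional spin chains}, arXiv:2612.43760.
\bibitem{dghp} W. De Roeck, L. Giacomin, F. Huveneers and O. Pro\'sniak, \emph{Absence of normal heat conduction in strongly disordered interacting quantum chains}, arXiv:2408.04338.
\bibitem{kim} I. H. Kim, A. Chandran and D. A. Abanin, \emph{Local integrals of motion and the logarithmic lightcone in many-body localized systems}, arXiv:1412.3073.
\bibitem{pandey} M. Pandey, P. W. Claeys, D. K. Campbell, A. Polkovnikov and D. Sels, Phys. Rev. X \textbf{10}, 041017 (2020).
\bibitem{sels} D. Sels and A. Polkovnikov, Phys. Rev. E \textbf{104}, 054105 (2021).
\bibitem{klm} A. Klein, O. Lenoble and P. M\"uller, Ann. Math. \textbf{166}, 549 (2007).
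\bibitem{def} W. De Roeck, A. Elgart and M. Fraas, \emph{Derivation of Kubo's formula for disordered systems at zero temperature}, arXiv:2203.03786.
\bibitem{aw} M. Aizenman and S. Warzel, J. Eur. Math. Soc. \textbf{15}, 1167 (2013).
\bibitem{mourre} E. Mourre, Commun. Math. Phys. \textbf{78}, 391 (1981).
\end{thebibliography}

\end{document}
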